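\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The homogeneous $Q$-polynomial structures for the Attenuated Space poset and the other regular quantum matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger showed that one weighted adjacency matrix of the Attenuated Space poset $\mathcal A_q(N,M)$ is $Q$-polynomial. We find all the $Q$-polynomial weighted adjacency matrices whose weights depend only on rank, and we do this for every nontrivial regular quantum matroid of rank $N\geq 4$. Up to equivalence, $\mathcal A_q(N,M)$ has exactly one such matrix, except that it has two if $M=1$, or if $M=2$ and $N$ is odd. A Hamming matroid has one, and a polar space has none. The rank $N$ truncation of a Boolean algebra or projective geometry of rank $M>N$ has one if $M\geq 2N$, and none otherwise. We then allow nonzero diagonal entries. For $\mathcal A_q(N,M)$ we obtain two one-parameter families of $Q$-polynomial matrices, and we show that for $N\geq 7$ there are no others with rank-dependent weights.
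\end{abstract}

\section{Introduction}

A $Q$-polynomial distance-regular graph \cite{bcn,delsarte} has, for each vertex, a diagonal matrix $A^*$ that acts in a block tridiagonal way on the eigenspaces of the adjacency matrix. Terwilliger \cite{int,Lnq} used this feature to define a $Q$-polynomial property for a weighted adjacency matrix of any graph with a base vertex.
\medskip

\noindent Several examples are known. In \cite{Lnq} Terwilliger showed that the matrix of Ghosh and Srinivasan \cite{murali} for the projective geometry $L_N(q)$ is $Q$-polynomial. In \cite{Atten} he proved the same for the $q$-adjacency matrix of $\mathcal A_q(N,M)$. In \cite{Uq} he allowed diagonal entries, and obtained a one-parameter family for $L_N(q)$. In \cite{Ham} Fern\'andez, Maleki, Miklavi\v{c}, and Monzillo treated the Hamming matroids. In \cite{FMMM} they gave sufficient conditions for a uniform bipartite graph to satisfy a tridiagonal relation, and applied them to the full bipartite graphs of the dual polar graphs. (These are not the polar space posets considered below.)
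\medskip

\noindent These works construct examples. Our goal is a classification. The poset $\mathcal A_q(N,M)$ belongs to one of the five families that make up the nontrivial regular quantum matroids of rank at least $4$ \cite[Theorem~39.6]{qmat}, and we treat all five. We call a weighted adjacency matrix \emph{homogeneous} if its weights depend only on rank. For our posets this is the same as invariance under the automorphism group, which is transitive on maximal chains. All the examples above are homogeneous.
\medskip

\noindent Our first main result is Theorem \ref{thm:main1}. It concerns matrices with zero diagonal, as in \cite{Atten}. For $N\geq4$, the number of homogeneous $Q$-polynomial matrices, up to equivalence, is as follows.
\begin{center}
\begin{tabular}{l|c}
poset of rank $N$ & number\\ \hline
$\mathcal A_q(N,M)$ with $M=1$, or with $M=2$ and $N$ odd & 2\\
$\mathcal A_q(N,M)$, all other cases & 1\\
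Hamming matroid & 1\\
truncated Boolean algebra or projective geometry, $M\geq 2N$ & 1\\
truncated Boolean algebra or projective geometry, $N<M<2N$ & 0\\
classical polar space & 0
\end{tabular}
\end{center}
Each of the matrices is given explicitly. One matrix for $\mathcal A_q(N,M)$ is due to \cite{Atten}, and the Hamming matrix is due to \cite{Ham}. To our knowledge the other matrices, and all the uniqueness and nonexistence assertions, are new. The bound $N\geq4$ is best possible.
\medskip

\noindent Our second main result allows diagonal entries, as in \cite{Uq}. For $\mathcal A_q(N,M)$ we display two families $A^+(\psi)$ and $A^-(\psi)$, each $Q$-polynomial for all but finitely many $\psi\in\mathbb C$ (Theorem \ref{thm:fam}). The main theorem of \cite{Atten} is the case $A^+(0)$. For $N\geq7$, every homogeneous $Q$-polynomial matrix is equivalent to a member of one of these families, and we say exactly which members occur (Theorem \ref{thm:main2}). For polar spaces of rank $N\geq9$, diagonal entries produce nothing. Section 10 says what is left open.
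\medskip

\noindent Sections 2 and 3 contain the definitions and the module theory. Sections 4 and 5 are about Leonard pairs. The constructions are in Sections 6 and 7, and the classifications are in Sections 8 and 9.

\section{Preliminaries}

Let $P$ be a finite ranked poset of rank $N$, with vertex set $X$ and a least element. Write $|y|$ for the rank of $y$. Two vertices are \emph{adjacent} if one covers the other. Let $V=\mathbb C^X$, and let $E_j^*$ be the diagonal projection onto the vertices of rank $j$. Let $R$ have $(y,z)$-entry $1$ if $y$ covers $z$, and $0$ otherwise. Let $L=R^t$; this matrix is called $L'$ in \cite{Atten}. Let $T$ be the algebra generated by $R$, $L$, $E^*_0,\ldots,E^*_N$.

\begin{definition}\rm
A \emph{weighted adjacency matrix} is a matrix $A\in{\rm Mat}_X(\mathbb C)$ such that, for distinct $y,z$, we have $A_{y,z}\neq0$ if and only if $y,z$ are adjacent. It is \emph{loopless} if its diagonal is zero. It is \emph{homogeneous} if, for equal or adjacent $y,z$, the entry $A_{y,z}$ depends only on $|y|$ and $|z|$.
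\end{definition}

\begin{definition}\rm (See \cite{Lnq,Uq}.)
The matrix $A$ is \emph{$Q$-polynomial} if it is diagonalizable, and there are distinct scalars $t_0,\ldots,t_N$ and an ordering $V_0,V_1,\ldots$ of its eigenspaces such that $A^*=\sum_j t_jE_j^*$ satisfies $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$. We call $A^*$ a \emph{dual adjacency matrix}.
\end{definition}

\noindent We call $A$ \emph{equivalent} to $cDAD^{-1}+c'I$, where $c\neq0$ and $D$ is an invertible linear combination of the $E_j^*$. Equivalence preserves the $Q$-polynomial property. After conjugation by such a $D$, a homogeneous matrix has the form
\begin{equation}\label{eq:A}
A=R+\sum_{j=1}^N w_jLE_j^*+\sum_{j=0}^N a_jE_j^*,\qquad w_j\neq0.
\end{equation}
From now on $A$ has this form, and $A^*=\sum_j t_jE^*_j$ with $t_0,\ldots,t_N$ distinct. Equivalence amounts to the substitutions $w_j\mapsto c^2w_j$, $a_j\mapsto ca_j+c'$.

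\begin{definition}\rm
A \emph{string of type $(r,e)$} is a $T$-module $W\subseteq V$ with a basis $v_j\in E_j^*V$ $(r\leq j<e)$ such that $Lv_r=0$, $Rv_{e-1}=0$, and
\[
Rv_{j-1}=v_j,\qquad Lv_j=\xi_jv_{j-1},\qquad \xi_j=\xi_j(W)\neq0\qquad(r<j<e).
\]
Its \emph{diameter} is $d=e-r-1$.
\end{definition}

\noindent On a string, $A$ is tridiagonal with diagonal entries $a_j$, subdiagonal entries $1$, and superdiagonal entries $x_j=w_j\xi_j$. We set $x_r=x_e=0$.

Let $W$ be a string or $V$ itself, and assume that $A$ is diagonalizable on $W$, with primitive idempotents $E_\theta$. Define a graph $\Gamma_W$ on the eigenvalues of $A$ on $W$, by joining distinct $\theta,\theta'$ when $E_\theta A^*E_{\theta'}\neq0$ on $W$. This relation is symmetric, because $A$ is diagonally similar to its transpose and $A^*$ is diagonal. Write $\Gamma=\Gamma_V$. Each $\Gamma_W$ is a subgraph of $\Gamma$. If $V$ is a direct sum of strings, then $\Gamma$ is the union of their graphs.

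\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[\rm(i)] $A$ is $Q$-polynomial with dual adjacency matrix $A^*$ if and only if $A$ is diagonalizable and $\Gamma$ is a disjoint union of paths.
\item[\rm(ii)] $A$ is diagonalizable on a string $W$ if and only if it has $d+1$ distinct eigenvalues on $W$. In this case $\Gamma_W$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) restates the definition. In (ii), the eigenspaces of an irreducible tridiagonal matrix have dimension one. A component of $\Gamma_W$ gives a nonzero subspace invariant under $A$ and $A^*$. This subspace is $W$, since the $t_j$ are distinct and the $x_j$ $(r<j<e)$ are nonzero.
\end{proof}

\noindent So if $A$ is $Q$-polynomial, then $\Gamma_W$ is a path for every string $W$. In other words, $A,A^*$ act on $W$ as a \emph{Leonard pair}.

\begin{lemma}\label{lem:paths}
Let $\beta\geq2$ be real and let $\varrho\in\mathbb C$. Suppose that every edge of a finite graph with vertices in $\mathbb C$ satisfies $\theta^2-\beta\theta\theta'+\theta'^2=\varrho$. Then the graph is a disjoint union of paths.
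\end{lemma}
\begin{proof}
A vertex $\theta$ has at most two neighbours, and if it has two then their sum is $\beta\theta$. Suppose there is a cycle, and take $\theta$ on it with $|\theta|$ maximal. Its two neighbours are distinct, so their sum has modulus less than $2|\theta|$. This is a contradiction.
\end{proof}

\section{The posets and their $T$-modules}

For $n\in\mathbb Z$ put $[n]=(q^n-1)/(q-1)$, with $[n]=n$ if $q=1$. From now on $P$ is one of the following posets of rank $N\geq2$, ordered by inclusion.
\begin{itemize}
\item \emph{Truncated.} The subsets of size at most $N$ of an $M$-set ($q=1$), or the subspaces of dimension at most $N$ of $\mathbb F_q^M$. Here $M>N$.
\item \emph{Hamming.} The partial functions from an $N$-set to an $M$-set. Here $M\geq2$ and $q=1$.
\item \emph{Attenuated.} The poset $\mathcal A_q(N,M)$ of subspaces of $\mathbb F_q^{N+M}$ that meet a fixed $M$-dimensional subspace trivially. Here $M\geq1$.
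\item \emph{Polar.} The totally isotropic (singular) subspaces of a classical polar space of rank $N$ over $\mathbb F_q$. Define $k$ such that each vertex of rank $N-1$ is covered by $k+1$ vertices.
\end{itemize}

\begin{lemma}\label{lem:known}
{\rm (See \cite[Theorems~2.5, 3.3]{uniform}; also \cite[Section~9]{Uq}, \cite[Section~4]{Ham}, \cite[Section~6]{Atten}.)}
In the first three cases $V$ is a direct sum of strings. The types that occur, and their scalars $\xi_j$, are as follows.
\begin{enumerate}
\item[\rm(i)] Truncated: $0\leq r\leq\min(N,M/2)$, $e=\min(N,M-r)+1$, and $\xi_j=q^r[j-r][M+1-r-j]$.
\item[\rm(ii)] Hamming: $r<e\leq N+1\leq r+e$, and $\xi_j=M(j-r)(e-j)$.
\item[\rm(iii)] Attenuated: $r<e\leq N+1\leq r+e\leq N+M+1$, and $\xi_j=q^{N+M+1-e}[j-r][e-j]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:Wr}
For each $r\geq0$ in the range shown below, there is a string $W_r$ of type $(r,N+1)$ with $\xi_j=\pi_j(Z_j-Z_r)$.
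\begin{center}
\begin{tabular}{l|ccc}
 & $\pi_j$ & $Z_j$ & {\rm range}\\ \hline
{\rm truncated} & $1$ & $[j][M+1-j]$ & $r\leq\min(N,M-N)$\\
{\rm Hamming} & $M(N+1-j)$ & $j$ & $r\leq N$\\
{\rm attenuated} & $q^{M+j}[N+1-j]/(q-1)$ & $-q^{-j}$ & $r\leq\min(N,M)$\\
{\rm polar} & $[N+1-j]$ & $[j]-k[N-j]$ & $r\leq N$
\end{tabular}
\end{center}
In each case $Z_{j-1}-(q+q^{-1})Z_j+Z_{j+1}$ is independent of $j\in\mathbb Z$.
\end{lemma}
\begin{proof}
The last assertion is clear, and the first three rows follow from Lemma \ref{lem:known}. Let $P$ be polar. The dual polar graph on the vertices of rank $N$ has an eigenvector $u$ with eigenvalue $k[N-r]-[r]=-Z_r$ \cite[Theorem~9.4.3]{bcn}. Define $u_j\in E_j^*V$ by $u_j(y)=\sum_{z\geq y}u(z)$, where $z$ has rank $N$. Then $Lu_j=[N+1-j]u_{j-1}$.

Fix $y$ of rank $j\geq1$, and let $\Sigma$ be the sum of $u(z)$ over the $z$ with $\dim(y\cap z)=j-1$. Then $(Ru_{j-1})(y)=[j]u_j(y)+\Sigma$. In the dual polar graph, the number of neighbours of $z$ that contain $y$ is $k[N-j]$ if $z\geq y$, is $1$ if $\dim(y\cap z)=j-1$, and is $0$ otherwise. Hence $-Z_ru_j(y)=k[N-j]u_j(y)+\Sigma$. It follows that $Ru_{j-1}=(Z_j-Z_r)u_j$.

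The sequence $Z_j$ is strictly increasing, so $u_N,\ldots,u_r$ are nonzero. Also $RLu_r=0$, so $Lu_r=0$. After rescaling, $u_r,\ldots,u_N$ form the required basis.
\end{proof}

\begin{lemma}\label{lem:Wp}
If $P$ is attenuated or polar, then there is a string $W'$ of type $(1,N)$ with, respectively,
\[
\xi_j=q^{M+1}[j-1][N-j],\qquad\qquad \xi_j=q[j-1][N-j](kq^{N-j}+1).
\]
\end{lemma}
\begin{proof}
The attenuated case is in Lemma \ref{lem:known}. Let $P$ be polar. Its collinearity graph has the eigenvalue $-kq^{N-2}-1$ \cite[Chapter~2]{bvm}. Let $f$ be an eigenvector; its entries sum to zero. For $y$ of rank $j\geq1$ put $f_j(y)=\sum_{a\leq y}f(a)$, where $a$ runs over points. Then $Lf_1=0$ and $Rf_j=[j]f_{j+1}$.

A point outside $y^\perp$ is collinear with exactly $[j-1]$ points of $y$. Summing the eigenvalue equation over the points of $y$ therefore gives $q^{j-1}\sum_{a\in y^\perp}f(a)=-kq^{N-2}f_j(y)$. The vertex $y$ has $[N-j](kq^{N-j-1}+1)$ covers, and these partition the points of $y^\perp$ outside $y$. So for $1\leq j<N$,
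\begin{align*}
Lf_{j+1}&=\bigl([N-j](kq^{N-j-1}+1)-1-kq^{N-j-1}\bigr)f_j\\
&=q[N-j-1](kq^{N-j-1}+1)f_j.
\end{align*}
Thus $f_1,\ldots,f_{N-1}$ are nonzero. Also $LRf_{N-1}=0$, so $Rf_{N-1}=0$. The result follows.
\end{proof}

\section{The Askey--Wilson relation}

We use the following theorem of Terwilliger and Vidunas \cite[Theorem~1.5]{TV}. For each Leonard pair $A,A^*$ there are scalars $\beta,\gamma,\gamma^*,\varrho,\omega,\eta$ such that
\begin{equation}\label{eq:AW}
A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*=\gamma^*A^2+\omega A+\eta I.
\end{equation}
On a string, the $(j+1,j-1)$-entry of \eqref{eq:AW} reads
\begin{equation}\label{eq:rec}
t_{j-1}-\beta t_j+t_{j+1}=\gamma^*.
\end{equation}
Whenever \eqref{eq:rec} holds for $0<j<N$, we use it to define $t_j$ for all $j\in\mathbb Z$, and we put $Y_j=t_{j-1}+t_j$. Then
\begin{equation}\label{eq:Y}
Y_{j+1}-Y_j=t_{j+1}-t_{j-1},\qquad Y_j+Y_{j+1}=(\beta+2)t_j+\gamma^*.
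\end{equation}
Also $Y_{j-1}-\beta Y_j+Y_{j+1}=2\gamma^*$. By \eqref{eq:Y}, the quantity $Y_j^2-\gamma^*Y_j-(\beta+2)t_{j-1}t_j$ is independent of $j$. So if $\beta\neq-2$, then $t_{j-1}t_j$ is a quadratic polynomial in $Y_j$, and $Y_j$ determines the set $\{t_{j-1},t_j\}$. In particular,
\begin{equation}\label{eq:dist}
Y_1,\ldots,Y_N\ \mbox{ are distinct if }\ \beta\neq-2.
\end{equation}

\begin{lemma}\label{lem:entries}
Assume \eqref{eq:rec}. Then \eqref{eq:AW} holds on a string $W$ of type $(r,e)$ if and only if
\begin{align}
a_j(t_j-t_{j+1})+a_{j-1}(t_{j-1}-t_{j-2})&=\gamma Y_j+\omega &&(r<j<e),\label{eq:E1}\\
x_j(Y_j-Y_{j-1})-x_{j+1}(Y_{j+2}-Y_{j+1})&=\varrho t_j+\eta+g_j &&(r\leq j<e),\label{eq:E2}
\end{align}
where $g_j=(2\gamma t_j+\omega)a_j-(2t_j-t_{j-1}-t_{j+1})a_j^2$. In this case, if $A$ is diagonalizable on $W$, then every edge of $\Gamma_W$ satisfies
\[
\theta^2-\beta\theta\theta'+\theta'^2-\gamma(\theta+\theta')=\varrho.
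\]
\end{lemma}
\begin{proof}
Simplified by \eqref{eq:rec}, the $(j,j-1)$-entry of \eqref{eq:AW} is \eqref{eq:E1} and the $(j,j)$-entry is \eqref{eq:E2}. The entries above the diagonal give the same conditions as those below it. For the last assertion, multiply \eqref{eq:AW} by $E_\theta$ on the left and $E_{\theta'}$ on the right.
\end{proof}

\begin{lemma}\label{lem:common}
Let $A$ be $Q$-polynomial, with $N\geq3$. Then \eqref{eq:rec} holds for $0<j<N$. On each string of diameter at least $3$ the relation \eqref{eq:AW} holds, and $\beta,\gamma^*,\gamma,\omega$ do not depend on the string.
\end{lemma}
\begin{proof}
Relation \eqref{eq:AW} holds on $W_0$, which gives \eqref{eq:rec} and \eqref{eq:E1} over the whole range. On a string of diameter at least $3$, two consecutive instances of \eqref{eq:rec} determine $\beta,\gamma^*$. Two consecutive instances of \eqref{eq:E1} then determine $\gamma,\omega$.
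\end{proof}

\section{Bipartite Leonard pairs}

In this section $A$ is loopless. When \eqref{eq:rec} holds, define
\[
\Omega_j(r,e)=\frac{Y_j-Y_r}{Y_j-Y_{j-1}}\cdot\frac{Y_e-Y_j}{Y_{j+1}-Y_j}\qquad(0\leq r<j<e\leq N+1).
\]
The first fraction is read as $1$ if $j=r+1$, and the second is read as $1$ if $j=e-1$. The remaining denominators are nonzero by \eqref{eq:Y}.

The bipartite Leonard pairs are known; see \cite[Section~18]{NT}. We prove the form of this description that we need.

\begin{lemma}\label{lem:bip}
Assume \eqref{eq:rec} with $\beta\neq-2$, and let $W$ be a string of type $(r,e)$.
\begin{enumerate}
\item[\rm(i)] If $x_j=\kappa\,\Omega_j(r,e)$ for $r<j<e$, then \eqref{eq:AW} holds on $W$ with $\gamma=\omega=0$ and $\varrho=(\beta+2)\kappa$.
\item[\rm(ii)] If $d\geq2$ and $A,A^*$ act on $W$ as a Leonard pair, then $x_j=\kappa\,\Omega_j(r,e)$ for $r<j<e$, for some $\kappa=\kappa(W)\neq0$.
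\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume $d\geq1$. For $r<j<e-1$ the left side of \eqref{eq:E2} is
\[
\kappa\,\frac{(Y_j-Y_r)(Y_e-Y_j)-(Y_{j+1}-Y_r)(Y_e-Y_{j+1})}{Y_{j+1}-Y_j}=\kappa(Y_j+Y_{j+1}-Y_r-Y_e).
\]
For $j=r$ it is $\kappa(Y_{r+1}-Y_e)$, and for $j=e-1$ it is $\kappa(Y_{e-1}-Y_r)$. These agree with the displayed value. Now use \eqref{eq:Y} and Lemma \ref{lem:entries}.

(ii) Shift the indices so that $r=0$. If $\beta\neq2$, write $\beta=p+p^{-1}$ and $t_j=C+C_1p^j+C_2p^{-j}$. Fix a logarithm of $p$, and put $\sigma(u)=p^{u/2}-p^{-u/2}$ and $\delta(u)=C_1p^u-C_2p^{-u}$. If $\beta=2$, write $t_j=C+C_1j+C_2j^2$, and put $\sigma(u)=u$ and $\delta(u)=C_1+2C_2u$. In both cases
\begin{equation}\label{eq:sd}
\begin{aligned}
t_i-t_j&=\sigma(i-j)\,\delta\bigl(\tfrac{i+j}2\bigr),\\
\sigma(n)\delta(u+1)-\sigma(n-2)\delta(u)&=\sigma(2)\,\delta\bigl(u+\tfrac n2\bigr).
\end{aligned}
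\end{equation}
Taking $n=1$ we get $Y_i-Y_j=\sigma(i-j)\,\delta(\frac{i+j-1}2)\,\sigma(2)/\sigma(1)$.

Let $\theta_0$ be an end of the path $\Gamma_W$, let $\theta_1$ be its neighbour, and let $v$ be a $\theta_0$-eigenvector. The vectors $(A^*)^iv$ span $W$, so no coordinate of $v$ is zero. Rescale the basis so that all these coordinates are $1$, and let $c_j,0,b_j$ be the entries in row $j$ of $A$. Then $x_j=b_{j-1}c_j$ and $c_0=b_d=0$. Since $Av=\theta_0v$ and $(A-\theta_1I)A^*v\in\mathbb Cv$, there is a scalar $\mu$ with
\[
b_j+c_j=\theta_0,\qquad c_jt_{j-1}+b_jt_{j+1}=\theta_1t_j+\mu\qquad(0\leq j\leq d).
\]
The cases $j=0,d$ give $b_0=c_d=\theta_0$ and
\[
\theta_1=\theta_0\frac{t_{d-1}-t_1}{t_d-t_0}=\theta_0\frac{\sigma(d-2)}{\sigma(d)}.
\]
For $0<j<d$ we get $c_j(t_{j+1}-t_{j-1})=\theta_0(t_{j+1}-t_1)-\theta_1(t_j-t_0)$. By \eqref{eq:sd}, and by the symmetry $j\mapsto d-j$,
\[
c_j=\theta_0\frac{\sigma(j)\,\delta(\frac{j+d}2)}{\sigma(d)\,\delta(j)},\qquad
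b_j=\theta_0\frac{\sigma(d-j)\,\delta(\frac j2)}{\sigma(d)\,\delta(j)}.
\]
Hence $x_j=(\theta_0\sigma(1)/\sigma(d))^2\,\Omega_j(0,d+1)$ for $1\leq j\leq d$.
\end{proof}

\noindent The next lemma compares different strings. It uses the fact that strings of even diameter share the eigenvalue $0$.

\begin{lemma}\label{lem:even}
Let $A$ be loopless and $Q$-polynomial, with $N\geq4$. Then $\beta\neq-2$, and $\kappa(W)$ is the same for all strings $W$ of even diameter $d\geq2$.
\end{lemma}
\begin{proof}
The matrix $\sum_j(-1)^jE_j^*$ anticommutes with $A$ and commutes with $A^*$. So $\theta\mapsto-\theta$ reverses each path $\Gamma_W$.

One of $W_0,W_1$ has odd diameter at least $3$. On it \eqref{eq:AW} holds, with $\gamma=0$ by \eqref{eq:E1}. If $\beta=-2$, then its edges satisfy $(\theta+\theta')^2=\varrho$, and the middle edge gives $\varrho=0$. Every edge is then of the form $\{\theta,-\theta\}$, which is impossible.

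If $d\geq2$ is even, then $0$ is the middle vertex of $\Gamma_W$. By Lemmas \ref{lem:entries} and \ref{lem:bip}, its neighbours are the two square roots of $(\beta+2)\kappa(W)$. The result follows, since $0$ has at most two neighbours in $\Gamma$.
\end{proof}

\section{Two families for $\mathcal A_q(N,M)$}

In this section $P=\mathcal A_q(N,M)$. The diagonal term in the next definition is modelled on \cite[Definition~7.1]{Uq}.

\begin{definition}\rm
For $\psi\in\mathbb C$, let $A^{\pm}(\psi)$ have $(y,z)$-entry
\[
\begin{cases}1&\mbox{if $y$ covers $z$};\\ q^{\pm\dim y}&\mbox{if $z$ covers $y$};\\ \psi q^{\pm\dim y}&\mbox{if $y=z$};\\ 0&\mbox{otherwise}.\end{cases}
\]
Thus $w_j=q^{\pm(j-1)}$ and $a_j=\psi q^{\pm j}$. The matrix of \cite{Atten} is $A^+(0)$.
\end{definition}

\noindent The following lemma is the standard description of a Leonard pair of dual $q$-Krawtchouk type \cite[Example~20.7]{LSnotes}.

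\begin{lemma}\label{lem:dqK}
Let $p=q^{\pm1}$ and $t_j=p^{-j}$. Suppose that on a string $W$ of type $(r,e)$,
\[
a_j=(\alpha+\alpha')p^j,\qquad x_j=\alpha\alpha'p^{-1}(p^j-p^r)(p^j-p^e).
\]
Then the eigenvalues of $A$ on $W$ are $\theta_n=\alpha p^{e-1-n}+\alpha'p^{r+n}$ $(0\leq n\leq d)$. If these are distinct, then $\Gamma_W$ is the path $\theta_0,\ldots,\theta_d$.
\end{lemma}
\begin{proof}
Rescale the basis so that row $j$ of $A$ has entries $\alpha'(p^r-p^j)$, $a_j$, $\alpha(p^{e-1}-p^j)$. Let $f_n$ have coordinates $p^{-nj}$. Then $f_0,\ldots,f_d$ is a basis, $A^*f_n=f_{n+1}$, and
\[
Af_n=\theta_nf_n+\bigl(\alpha(1-p^{-n})+\alpha'(1-p^n)\bigr)f_{n-1}.
\]
This gives the eigenvalues. If they are distinct, it also gives $E_{\theta_i}A^*E_{\theta_n}=0$ on $W$ for $i>n+1$. Now use Lemma \ref{lem:graph}(ii).
\end{proof}

\noindent For a string of type $(r,e)$ put $s=r+e-N-1$, so that $0\leq s\leq\min(N,M)$. By Lemma \ref{lem:known}(iii), Lemma \ref{lem:dqK} applies to $A^\pm(\psi)$ with $p=q^{\pm1}$, $\alpha+\alpha'=\psi$, and
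\begin{equation}\label{eq:aa}
\alpha\alpha'=-\frac{q^{M-s}}{(q-1)^2}\ \mbox{ for }A^+(\psi),\qquad
\alpha\alpha'=-\frac{q^{N+M+1}}{(q-1)^2}\ \mbox{ for }A^-(\psi).
\end{equation}
The eigenvalues on the string are $\alpha p^a+\alpha'p^b$, where $a+b=N+s$ and $r\leq a,b<e$. For a given $s$, they form a consecutive part of the list for $W_s$.

\begin{definition}\rm
Take $\alpha,\alpha'$ as for $A^-(\psi)$, and put
\[
\theta(a,b)=\alpha q^{-a}+\alpha'q^{-b}\qquad(0\leq a,b\leq N,\quad N\leq a+b\leq N+M).
\]
Call $\psi$ \emph{admissible} if the $\theta(a,b)$ with any given value of $a+b$ are distinct, and the graph with edges $\{\theta(a,b),\theta(a+1,b-1)\}$ is a disjoint union of paths.
\end{definition}

\begin{theorem}\label{thm:fam}
\begin{enumerate}
\item[\rm(i)] $A^+(\psi)$ is $Q$-polynomial if and only if
\begin{equation}\label{eq:good}
(q-1)^2\psi^2\neq-q^{M-s}(q^n+2+q^{-n})\qquad(0\leq s\leq M,\ \ 0\leq n<N-s).
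\end{equation}
In this case one can take $t_j=q^{-j}$. Condition \eqref{eq:good} holds for every real $\psi$.
\item[\rm(ii)] $A^-(\psi)$ is $Q$-polynomial with $t_j=q^j$ if and only if $\psi$ is admissible.
\item[\rm(iii)] All but finitely many $\psi$ are admissible. In particular, $\psi$ is admissible if $\psi^2\notin\mathbb Q$, or if $(\alpha/\alpha')^2=q^{\pm1}$.
\item[\rm(iv)] For $N\geq4$, the value $\psi=0$ is admissible if and only if $M=1$, or $M=2$ and $N$ is odd.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The eigenvalues on $W_s$ are distinct if and only if $\alpha/\alpha'\neq q^n$ for $|n|<N-s$. Since $\psi^2/(\alpha\alpha')=\alpha/\alpha'+2+\alpha'/\alpha$, condition \eqref{eq:good} says exactly that $A^+(\psi)$ is diagonalizable. Assume this. By Lemma \ref{lem:dqK}, each edge of $\Gamma$ has the form $\theta=u+u'$, $\theta'=qu+q^{-1}u'$ with $uu'=\alpha\alpha'q^{N+s}$. Therefore
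\[
\theta^2-(q+q^{-1})\theta\theta'+\theta'^2=-(q-q^{-1})^2uu'=q^{N+M-2}(q+1)^2.
\]
This does not depend on $s$, so Lemmas \ref{lem:graph} and \ref{lem:paths} apply.

(ii) Use Lemmas \ref{lem:graph} and \ref{lem:dqK}.

(iii) If all the $\theta(a,b)$ are distinct, then $\psi$ is admissible. If two of them coincide, then $\alpha/\alpha'=(q^{-b'}-q^{-b})/(q^{-a}-q^{-a'})$ with $a\neq a'$ and $b\neq b'$. This leaves finitely many values of $\psi$, each with $\psi^2\in\mathbb Q$. Moreover $\alpha/\alpha'$ is an integer power of $q$ times a ratio of integers coprime to $q$, so its square is not $q^{\pm1}$.

(iv) Here $\theta(a,b)=\alpha(q^{-a}-q^{-b})$, which determines $(a,b)$ unless $a=b$. So the paths for different $s$ can meet only at $0$. The vertex $0$ receives two neighbours from each $s$ with $0\leq s\leq\min(M,N-2)$ and $s\equiv N\pmod 2$. Thus $0$ is admissible exactly when there is at most one such $s$.
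\end{proof}

\begin{remark}\rm
For $A^-(\psi)$, the same computation gives $\varrho=q^{M-s-1}(q+1)^2$ on $W_s$. This depends on $s$. So this family is not detected by looking for a single tridiagonal relation on $V$, as in \cite{Atten,Ham,FMMM}.
\end{remark}

\section{A $Q$-polynomial structure for the truncated posets}

\begin{theorem}\label{thm:trunc}
Let $P$ be truncated, with $M\geq2N$. The loopless matrix \eqref{eq:A} with
\[
w_j=\frac{q^{1-j}[N+1-j][M-N-j]}{[M-2j][M-2j+2]}\quad(1\leq j<N),\qquad w_N=\frac{q^{1-N}}{[M-2N+2]}
\]
is $Q$-polynomial, with $t_j=[j][M-j]$.
\end{theorem}
\begin{proof}
The $w_j$ are positive, so $A$ is similar to a real symmetric matrix. The scalars $t_0,\ldots,t_N$ are strictly increasing, and satisfy \eqref{eq:rec} with $\beta=q+q^{-1}$. We have
\[
Y_i-Y_j=(1+q^{-1})(Z_i-Z_j),\qquad Z_i-Z_j=q^j[i-j][M+1-i-j].
\]
Since $M\geq2N$, every string in Lemma \ref{lem:known}(i) has type $(r,N+1)$. On it $x_j=w_j(Z_j-Z_r)=\Omega_j(r,N+1)$. By Lemmas \ref{lem:entries} and \ref{lem:bip}(i), every edge of $\Gamma$ satisfies $\theta^2-\beta\theta\theta'+\theta'^2=\beta+2$. Now use Lemmas \ref{lem:graph} and \ref{lem:paths}.
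\end{proof}

\noindent For a Hamming matroid take $w_j=1$ and $t_j=j$. Then $x_j=M\,\Omega_j(r,e)$, and the same argument recovers the theorem of \cite{Ham} that $R+L$ is $Q$-polynomial.

\section{The classification of the loopless structures}

\begin{theorem}\label{thm:main1}
Let $N\geq4$. The following is a complete list, up to equivalence and without repetition, of the homogeneous loopless $Q$-polynomial weighted adjacency matrices of $P$.
\begin{enumerate}
\item[\rm(i)] Attenuated: $A^+(0)$; and also $A^-(0)$ if $M=1$, or if $M=2$ and $N$ is odd.
\item[\rm(ii)] Hamming: $R+L$.
\item[\rm(iii)] Truncated: the matrix of Theorem \ref{thm:trunc} if $M\geq2N$, and none if $M<2N$.
\item[\rm(iv)] Polar: none.
\end{enumerate}
\end{theorem}
\begin{proof}
The listed matrices are $Q$-polynomial by Sections 6 and 7. The two in (i) are inequivalent, because they have different values of $w_2/w_1$. Conversely, let $A$ be loopless and $Q$-polynomial. Then $\beta\neq-2$ by Lemma \ref{lem:even}. Write $\kappa_r=\kappa(W_r)$ when $W_r$ exists and $r\leq N-2$.

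\medskip\noindent\emph{Step 1: $Y_j$ is a M\"obius function of $Z_j$.}
Divide $x_j(W_r)$ by $x_j(W_0)$. The weight $w_j$ cancels, and Lemmas \ref{lem:Wr} and \ref{lem:bip}(ii) give
\begin{equation}\label{eq:ratio}
\frac{Z_j-Z_r}{Z_j-Z_0}=\frac{\kappa_r}{\kappa_0}\cdot\frac{Y_j-Y_r}{Y_j-Y_0}\qquad(1\leq r<j\leq N).
\end{equation}
The denominators are nonzero because $x_j(W_0)\neq0$. Take $r=1$. The left side takes different values at $j=2,3$, so $Y_1\neq Y_0$. Then the equation holds for $j=1$ as well. Hence there are scalars $\nu\neq0$ and $\varepsilon$ with
\begin{equation}\label{eq:mob}
\frac1{Z_j-Z_0}=\frac{\nu}{Y_j-Y_0}+\varepsilon\qquad(1\leq j\leq N).
\end{equation}
Substituting in \eqref{eq:ratio} and using \eqref{eq:dist}, we get
\begin{equation}\label{eq:kap}
\kappa_r=\kappa_0\bigl(1-\varepsilon(Z_r-Z_0)\bigr).
\end{equation}
By \eqref{eq:dist} and \eqref{eq:mob}, the scalars $Z_1,\ldots,Z_N$ are distinct. In the truncated case $Z_j=Z_{M+1-j}$, so this forces $M\geq2N-1$.

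\medskip\noindent\emph{Step 2: usually $\varepsilon=0$.}
If $N$ is even and $W_2$ exists, then $\kappa_0=\kappa_2$ by Lemma \ref{lem:even}. If $N$ is odd and $W_3$ exists, then $\kappa_1=\kappa_3$. In either case $\varepsilon=0$ by \eqref{eq:kap}. By Lemma \ref{lem:Wr} and the bound $M\geq2N-1$ for truncated posets, this covers every case except $\mathcal A_q(N,M)$ with $M=1$, or with $M=2$ and $N$ odd.

Suppose $\varepsilon=0$. Then $Y_j-Y_0=\nu(Z_j-Z_0)$ for $0\leq j\leq N$. Comparing recurrences, we find that $\beta=q+q^{-1}$ and that this equation holds for all $j\in\mathbb Z$. So $\Omega_j(0,N+1)$ is determined by $P$. Therefore $w_j=\kappa_0\Omega_j(0,N+1)/\xi_j(W_0)$ is determined up to a common factor. Thus at most one equivalence class has $\varepsilon=0$.

If $P$ is truncated with $M=2N-1$, then $Z_{N-1}=Z_{N+1}$. By \eqref{eq:Y} this gives $t_{N-1}=t_N$, a contradiction. We have proved (ii), (iii), and the non-exceptional cases of (i).

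\medskip\noindent\emph{Step 3: the polar case.}
When $P$ is polar or attenuated, put $\kappa'=\kappa(W')$. Dividing $x_j(W')$ by $x_j(W_1)$ gives
\begin{equation}\label{eq:ratio2}
\frac{\xi_j(W')}{\xi_j(W_1)}=\frac{\kappa'}{\kappa_1}\cdot\frac{Y_N-Y_j}{Y_{N+1}-Y_j}\qquad(2\leq j\leq N-1).
\end{equation}
Let $P$ be polar. Then $\varepsilon=0$ and $Z_i-Z_j=[i-j](q^j+kq^{N-i})$. With $\lambda=q^j$, equation \eqref{eq:ratio2} becomes
\[
\frac{\kappa'}{\kappa_1}=\frac{(\lambda+kq^N)(\lambda+kq^{-1})}{(\lambda+kq^{N-1})(\lambda+k)}.
\]
The numerator exceeds the denominator by $k\lambda(q-1)(q^{N-1}-q^{-1})>0$. So the right side is greater than $1$, and it is a nonconstant rational function of degree at most $2$. If $N\geq5$, it takes one value at three points, which is impossible. If $N=4$, then $\kappa'=\kappa_0=\kappa_1$ by Lemma \ref{lem:even} and \eqref{eq:kap}, which is again impossible. This proves (iv).

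\medskip\noindent\emph{Step 4: the exceptional attenuated cases.}
By \eqref{eq:mob} there is a M\"obius transformation $\varphi$ with $Y_j=\varphi(q^j)$ for $0\leq j\leq N$. The left side of \eqref{eq:ratio2} is $q(q^N-\lambda)/(q^{N+1}-\lambda)$, where $\lambda=q^j$. It takes different values at $j=2,3$, so $Y_{N+1}\neq Y_N$. Both sides of \eqref{eq:ratio2} are now M\"obius functions of $\lambda$. They agree for $2\leq j\leq N$, so they coincide. Comparing their poles gives $Y_{N+1}=\varphi(q^{N+1})$.

Let $c$ be the pole of $\varphi$, and suppose $c\neq0,\infty$. The equations $Y_{j+1}-Y_{j-2}=(\beta+1)(Y_j-Y_{j-1})$ for $j=2,3,4$ show that
\[
\frac{(q^{-1}\lambda-c)(\lambda-c)}{(q^{-2}\lambda-c)(q\lambda-c)}
\]
takes one value at three points. This is impossible, since the function has degree $2$. So $Y_j$ is an affine function of $q^{-j}$ or of $q^j$, for $0\leq j\leq N+1$. Then $\Omega_j(0,N+1)$ equals $q^{j-N}[j][N+1-j]$ or $q^{1-j}[j][N+1-j]$, respectively. Since $\xi_j(W_0)=q^M[j][N+1-j]$, the matrix $A$ is equivalent to $A^+(0)$ or $A^-(0)$.
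\end{proof}

\section{The classification with loops}

We now drop the assumption that $A$ is loopless.

\begin{theorem}\label{thm:main2}
\begin{enumerate}
\item[\rm(i)] Let $N\geq7$. A homogeneous weighted adjacency matrix of $\mathcal A_q(N,M)$ is $Q$-polynomial if and only if it is equivalent to $A^+(\psi)$ with $\psi$ satisfying \eqref{eq:good}, or to $A^-(\psi)$ with $\psi$ admissible.
\item[\rm(ii)] A polar space of rank $N\geq9$ has no homogeneous $Q$-polynomial weighted adjacency matrix.
\end{enumerate}
\end{theorem}

\noindent The ``if'' part of (i) is Theorem \ref{thm:fam}. For the rest of this section, $P$ is as in Theorem \ref{thm:main2} and $A$ is $Q$-polynomial. Lemma \ref{lem:common} applies to $W_0,W_1,W'$. Let $U$ be the space of sequences on $\mathbb Z$ spanned by $1$, $Y_j$, $t_{j-1}t_j$. For $1\leq j\leq N$ put
\[
\hat w_j=w_j(Y_j-Y_{j-1})(Y_{j+1}-Y_j),\qquad G_j=a_{j-1}a_j(t_{j+1}-t_j)(t_{j-1}-t_{j-2}).
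\]
Note that $\hat w_j\neq0$ for $2\leq j\leq N-1$. Put $\zeta_j=1$ if $P$ is attenuated, and $\zeta_j=q^{-j}$ if $P$ is polar.

\begin{lemma}\label{lem:U}
The sequence $\hat w_j\xi_j(W_0)-G_j$ $(1\leq j\leq N)$ is the restriction of a member of $U$. Moreover there are $Q,Q'\in U$ with
\[
Q_j=\hat w_j\zeta_j\quad(1\leq j\leq N),\qquad Q'_j=q^jQ_j\quad(1\leq j\leq N+1).
\]
\end{lemma}
\begin{proof}
For $1\leq j<N$ put $u=a_j(t_j-t_{j+1})$ and $v=a_j(t_j-t_{j-1})$. By \eqref{eq:E1},
\[
G_j=u(u-\gamma Y_j-\omega),\qquad G_{j+1}=v(v-\gamma Y_{j+1}-\omega).
\]
Since $uY_j-vY_{j+1}=2t_j(u-v)$, we get $G_j-G_{j+1}=(t_{j+1}-t_{j-1})g_j$. Define $G_0$ and $G_{N+1}$ so that this also holds for $j=0,N$.

Let $W$ be one of $W_0,W_1,W'$, with type $(r,e)$. Multiply \eqref{eq:E2} by $Y_{j+1}-Y_j=t_{j+1}-t_{j-1}$. The result says that
\[
x_j(Y_j-Y_{j-1})(Y_{j+1}-Y_j)-G_j+\varrho\,t_{j-1}t_j+\eta Y_j
\]
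is constant for $r\leq j\leq e$. Taking $W=W_0$ gives the first assertion.

The formulas for $\xi_j(W)$ in Section 3 vanish at $j=r$ and $j=e$. By those formulas, $\xi_j(W_0)-\xi_j(W_1)$ is a nonzero constant times $\zeta_j(q^{N+1}-q^j)$, and $\xi_j(W_1)-\xi_j(W')$ is a nonzero constant times $\zeta_j(q^j-q)$. Subtracting the identities for the three strings, we obtain $F,F'\in U$ with $F_{N+1}=0$ and
\[
F_j=\hat w_j\zeta_j(q^{N+1}-q^j),\qquad F'_j=\hat w_j\zeta_j(q^j-q)\qquad(1\leq j\leq N).
\]
Take $Q=(F+F')/(q^{N+1}-q)$ and $Q'=q^{N+1}Q-F$.
\end{proof}

\begin{lemma}\label{lem:all}
We have $Q'_j=q^jQ_j$ for all $j\in\mathbb Z$.
\end{lemma}
\begin{proof}
Say that a sequence has \emph{order} $n$ if it satisfies a constant-coefficient linear recurrence of order $n$ with nonzero characteristic roots. Such a sequence is zero if it has $n$ consecutive zeros. Write $\beta=p+p^{-1}$. Members of $U$ have order $5$, with characteristic roots $1,p^{\pm1},p^{\pm2}$ counted with multiplicity. So $Q'_j-q^jQ_j$ has order $10$, and we are done if $N\geq9$.

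It remains to treat the attenuated case with $N\geq7$. If $\beta=-2$, then $U$ lies in the span of $1,j,j^2,(-1)^j$. So $Q'_j-q^jQ_j$ has order $8$, and we are done.

Let $\beta\neq-2$, and regard members of $U$ as polynomials in $Y_j$ of degree at most $2$. One of them is $\Delta=(t_j-t_{j-1})^2$. Multiply \eqref{eq:E1} by $t_j-t_{j-1}$ and sum. This gives a polynomial $f$ of degree at most $2$ with
\[
a_j(t_j-t_{j+1})(t_j-t_{j-1})=f(t_j)\qquad(0\leq j\leq N).
\]
So $\Delta(Y_j)G_j=f(t_{j-1})f(t_j)$, which is a polynomial in $Y_j$ of degree at most $4$.

Now $\xi_j(W_0)$ is a linear combination of $q^{-j},1,q^j$ in which $q^{-j}$ occurs. By Lemma \ref{lem:U}, there is a polynomial $H$ of degree at most $4$ with $H(Y_j)=\Delta(Y_j)\hat w_jq^{-j}$ for $1\leq j\leq N$. The polynomial $HQ'-\Delta Q^2$ has degree at most $6$ and vanishes at $Y_1,\ldots,Y_7$. By \eqref{eq:dist},
\[
HQ'=\Delta Q^2.
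\]
Write $Q=Bu$ and $Q'=Bv$, with $u,v$ coprime polynomials. There are two cases.

Suppose that $u,v$ have degree at most $1$. The sequence $v(Y_j)-q^ju(Y_j)$ has order $6$. It vanishes for those $j\in\{1,\ldots,N\}$ with $B(Y_j)\neq0$, and these include $2,\ldots,N-1$. So $u,v$ are not both constant, and $B$ has at most one root. The sequence therefore has $N-1\geq6$ consecutive zeros, and we are done.

Otherwise $Q,Q'$ are coprime and one of them has degree $2$. Then $Q'$ divides $\Delta$. Also $\deg\Delta\leq\deg Q'$: this is clear if $\deg Q'=2$, and follows from $\deg H\leq4$ if $\deg Q=2$. So $Q'$ is a scalar multiple of $\Delta$. The sequence $(t_j-t_{j-1})^2$ has order $3$. Hence $Q'_j-q^jQ_j$ has order $8$, and it has $N+1\geq8$ consecutive zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The sequences $Q,Q'$ are nonzero exponential polynomials whose bases are powers of $p$. By Lemma \ref{lem:all}, the bases of $Q'$ are $q$ times those of $Q$. So $q$ is a power of $p$, and $|p|\neq1$. Write $t_j=C+C_1p^j+C_2p^{-j}$.

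Suppose $C_1C_2\neq0$. Then a polynomial of degree $n$ in $Y_j$ has extreme bases $p^{\pm n}$, whose product is $1$. This cannot hold for both $Q$ and $Q'$. So $C_1C_2=0$. After an affine change of $A^*$, and replacing $p$ by $p^{-1}$ if necessary, we may assume that $t_j=p^j$.

Put $z=p^j$. Then $U$ is spanned by $1,z,z^2$, and $q=p^m$ with $m\in\{\pm1,\pm2\}$. Both $Q$ and $z^mQ$ are polynomials in $z$ of degree at most $2$. So $Q$ lies in the span of
\begin{equation}\label{eq:spans}
1,z\ \ (m=1);\qquad z,z^2\ \ (m=-1);\qquad 1\ \ (m=2);\qquad z^2\ \ (m=-2).
\end{equation}

Solving \eqref{eq:E1} gives $a_j=a+bz^{-1}+b'z^{-2}$ for some scalars $a,b,b'$. We subtract $aI$ from $A$, so that $a=0$. Then
\[
\hat w_j=p^{-3}(p^2-1)^2z^2w_j,\qquad G_j=p^{-1}(p-1)^2(b+b'z^{-1})(b+pb'z^{-1}).
\]
By Lemma \ref{lem:U}, for $1\leq j\leq N$,
\begin{equation}\label{eq:laurent}
Q\cdot\frac{\xi_j(W_0)}{\zeta_j}=(p-1)^2\bigl(b'^2z^{-2}+(1+p^{-1})bb'z^{-1}\bigr)+h(z),
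\end{equation}
where $h$ is a polynomial of degree at most $2$.

The factor $\xi_j(W_0)/\zeta_j$ is a Laurent polynomial in $z^m$. Its extreme exponents are $-1,1$ in the attenuated case and $-1,2$ in the polar case. By \eqref{eq:spans}, all exponents of $z$ in \eqref{eq:laurent} lie between $-2$ and $4$. Since $N\geq7$, equation \eqref{eq:laurent} is an identity in $z$. So its left side has no exponent above $2$, and if it has no $z^{-2}$ term then it has no $z^{-1}$ term.

Let $P$ be polar. If $m=\pm2$, the left side has a $z^4$ term. If $m=\pm1$, the bound on the top exponent makes $Q$ a scalar multiple of $1$ (for $m=1$) or of $z$ (for $m=-1$). The lowest exponent is then $-1$. Each case is impossible, and (ii) follows.

Let $P$ be attenuated. The case $m=-2$ gives a $z^4$ term, so it does not occur.

If $m=\pm1$, there is no $z^{-2}$ term, so $b'=0$. Moreover $Q$ is a scalar multiple of $z$, since otherwise there would be a $z^{-1}$ term (for $m=1$) or a $z^3$ term (for $m=-1$). So $w_j$ and $a_j$ are both proportional to $z^{-1}$. For $m=-1$, the matrix $A$ is equivalent to some $A^+(\psi)$. For $m=1$, it is equivalent to some $A^-(\psi)$, and $t_j=q^j$. In both cases Theorem \ref{thm:fam} gives the stated condition on $\psi$.

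Finally let $m=2$. Then $Q$ is constant, and the left side of \eqref{eq:laurent} has a $z^{-2}$ term but no $z^{-1}$ term. So $b=0$, and both $w_j$ and $a_j$ are proportional to $z^{-2}=q^{-j}$. After scaling we may assume $A=A^-(\psi)$, so that $b'=\psi$. On $W_0$ we have $x_j=\alpha\alpha'p^2(z^{-2}-1)(z^{-2}-q^{-N-1})$. Comparing coefficients of $z^{-2}$ in \eqref{eq:laurent} gives
\[
p^{-1}(p^2-1)^2\alpha\alpha'=(p-1)^2\psi^2.
\]
Thus $\psi^2/(\alpha\alpha')=p+2+p^{-1}$, so $\alpha/\alpha'=p^{\pm1}$. Since $p^2=q$, Theorem \ref{thm:fam}(iii) shows that $\psi$ is admissible.
\end{proof}

\section{Remarks on the hypotheses}

\begin{remark}\rm
Theorem \ref{thm:main1} fails for $N=3$, because $\mathcal A_q(3,M)$ has infinitely many inequivalent homogeneous loopless structures. For small real $\varepsilon$, put
\[
Y_j=\frac{Z_j-Z_0}{1-\varepsilon(Z_j-Z_0)}\qquad(0\leq j\leq3).
\]
These four values determine $\beta>2$, $\gamma^*$, and a sequence $t_j$ satisfying \eqref{eq:rec}. Put $w_j=\Omega_j(0,4)/\xi_j(W_0)$. Lemma \ref{lem:bip}(i) applies to $W_0$ with $\kappa_0=1$, and to $W_1$ with $\kappa_1=1-\varepsilon(Z_1-Z_0)$. So their graphs are the paths
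\[
-\beta-1,\ -1,\ 1,\ \beta+1\qquad\mbox{and}\qquad-\sqrt{(\beta+2)\kappa_1},\ 0,\ \sqrt{(\beta+2)\kappa_1}.
\]
Every other string has diameter at most $1$, and contributes the vertex $0$ or an edge $\{\theta,-\theta\}$. At $\varepsilon=0$ we have $\theta=\pm1$, so $\theta$ is near $\pm1$ for small $\varepsilon$. Hence $\Gamma$ is a disjoint union of paths. The two displayed paths, up to a common scale, determine $\varepsilon$.
\end{remark}

\begin{remark}\rm
Homogeneity cannot be dropped from Theorem \ref{thm:main1}(ii). The Hasse diagram of a Hamming matroid is a Cartesian product of $N$ stars. Give the edges of each star positive symmetric weights, not all equal, whose squares sum to $M$. An orthogonal change of basis on the leaves of each star commutes with every $E_j^*$, and turns the resulting matrix into $R+L$. So this matrix is $Q$-polynomial, although it is not diagonally similar to a homogeneous matrix.
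\end{remark}

\noindent We do not know whether $\mathcal A_q(N,M)$ with $N\geq4$ has $Q$-polynomial structures that are not diagonally similar to homogeneous ones. We have also not classified the structures with loops for $\mathcal A_q(N,M)$ with $N\leq6$, for polar spaces with $N\leq8$, or for the truncated and Hamming posets.

\begin{thebibliography}{99}
\bibitem{bcn} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, Berlin, 1989.
\bibitem{bvm} A.~E.~Brouwer, H.~Van Maldeghem. \emph{Strongly Regular Graphs}. Cambridge University Press, 2022.
\bibitem{delsarte} P.~Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.} 10 (1973).
\bibitem{Ham} B.~Fern\'andez, R.~Maleki, \v{S}.~Miklavi\v{c}, G.~Monzillo. On the $Q$-polynomial property of the full bipartite graph of a Hamming graph. arXiv:2404.12510.
\bibitem{FMMM} B.~Fern\'andez, R.~Maleki, \v{S}.~Miklavi\v{c}, G.~Monzillo. On the $Q$-polynomial property of bipartite graphs admitting a uniform structure. arXiv:2503.02339.
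\bibitem{murali} S.~Ghosh, M.~K.~Srinivasan. A $q$-analog of the adjacency matrix of the $n$-cube. \emph{Algebr. Comb.} 6 (2023) 707--725.
\bibitem{NT} K.~Nomura, P.~Terwilliger. Near-bipartite Leonard pairs. arXiv:2304.04965.
\bibitem{uniform} P.~Terwilliger. The incidence algebra of a uniform poset. In \emph{Coding Theory and Design Theory, Part I}, IMA Vol. Math. Appl. 20 (1990) 193--212.
\bibitem{qmat} P.~Terwilliger. Quantum matroids. \emph{Adv. Stud. Pure Math.} 24 (1996) 323--441.
\bibitem{LSnotes} P.~Terwilliger. Notes on the Leonard system classification. \emph{Graphs Combin.} 37 (2021) 1687--1748.
\bibitem{int} P.~Terwilliger. Distance-regular graphs, the subconstituent algebra, and the $Q$-polynomial property. arXiv:2207.07747.
\bibitem{Lnq} P.~Terwilliger. A $Q$-polynomial structure associated with the projective geometry $L_N(q)$. \emph{Graphs Combin.} 39 (2023) Paper 63; arXiv:2208.13098.
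\bibitem{Atten} P.~Terwilliger. A $Q$-polynomial structure for the Attenuated Space poset $\mathcal A_q(N,M)$. arXiv:2307.07833.
\bibitem{Uq} P.~Terwilliger. Projective geometries, $Q$-polynomial structures, and quantum groups. arXiv:2407.14964.
\bibitem{TV} P.~Terwilliger, R.~Vidunas. Leonard pairs and the Askey--Wilson relations. \emph{J. Algebra Appl.} 3 (2004) 411--426; arXiv:math/0305356.
\end{thebibliography}
\end{document}
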